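\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Remark D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Remark F}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A sharp index--area inequality]{A sharp index--area inequality for free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Morse index of an orientable, immersed free boundary minimal surface in a strictly convex domain of $\R^3$ is at least $1/4\pi$ times the integral, along the boundary of the surface, of the mean curvature of the boundary of the domain. The constant is optimal and no assumption on the topology is needed. In the unit ball this says that the area is at most $\pi$ times the index, with equality only for equatorial disks. A refined form of the estimate is attained by the critical catenoid. We use it to prove that this is the only embedded example of index four, with the possible exception of surfaces of genus zero with three boundary components, a case that we leave open. An extension to three-manifolds of non-negative sectional curvature is also given.
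\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth domain of $\R^3$. A compact surface $M$ immersed in $\Omega$, with $\partial M$ mapped to $\partial\Omega$, is a free boundary minimal surface if it has zero mean curvature and meets $\partial\Omega$ orthogonally. Its Morse index counts the independent deformations that keep the boundary on $\partial\Omega$ and decrease the area to second order. Building on an idea of Ros \cite{Ros}, Ambrozio, Carlotto and Sharp \cite{ACS} and Sargent \cite{Sar} used harmonic one-forms to produce such deformations. For a surface of genus $g$ with $r$ boundary components in a convex domain (in \cite{ACS}, a mean convex one) they proved
\begin{equation}\label{eq:acs}
\ind(M)\geq \tfrac13(2g+r-1).
\end{equation}
Thus the index controls the topology. The problem we address is whether it also controls the \emph{size} of $M$, and what the best constant is.

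For embedded surfaces there are bounds with non-optimal constants. Fraser and Li \cite{FraLi} estimated the length of the boundary in terms of the topology. In the unit ball $B^3$, their result and \eqref{eq:acs} give $|M|\leq 2\pi(3\ind(M)+1)$. Carlotto and Franz \cite{CarFra} obtained non-effective area bounds in a large class of three-manifolds. Both arguments use embeddedness in an essential way, and non-embedded examples do exist, even among annuli in the ball \cite{FHM}. For immersed surfaces, the case of index one was studied by Chen, Fraser and Pang \cite{CFP}. In the closed case, Caniato \cite{Can} has recently bounded the area of minimal immersions linearly by the index when the ambient scalar curvature is positive. We know of no such bound for immersed free boundary surfaces of arbitrary index, nor of a sharp one in the embedded case.

Our first result answers both questions. We write $H^{\partial\Omega}$ for the sum of the principal curvatures of $\partial\Omega$, so that $H^{\partial\Omega}=2$ for the unit ball.

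\begin{thmA}
Let $\Omega$ be a strictly convex domain of $\R^3$. Let $M$ be a compact, connected, orientable, immersed free boundary minimal surface in $\Omega$. Then
\[
\ind(M)\geq \frac{1}{4\pi}\int_{\partial M}H^{\partial\Omega}\,d\sigma .
\]
\end{thmA}

If $\Omega$ lies in a ball of radius $R$, the first variation formula gives $2|M|\leq R|\partial M|$, so Theorem A bounds the area as well. In the model case the resulting inequality is sharp and rigid.

\begin{thmB}
Let $M$ be a compact, connected, orientable, immersed free boundary minimal surface in $B^3$. Then
\[
|M|\leq \pi\,\ind(M),
\]
and equality holds if and only if $M$ is an equatorial disk.
\end{thmB}

Behind these statements there is a finer estimate (Theorem \ref{thm:main}), valid in any domain, in which each boundary curve contributes an integer that depends only on that curve. In the ball it takes the following form.

\begin{thmC}
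Let $M$ be as in Corollary B. Denote by $L_1,\ldots,L_r$ the lengths of its boundary curves and by $K_1,\ldots,K_r$ their total (signed) geodesic curvatures in $S^2$. Then
\[
\ind(M)\geq\sum_{j=1}^r\left(\left\lceil\frac{L_j+K_j}{2\pi}\right\rceil+\left\lceil\frac{L_j-K_j}{2\pi}\right\rceil-1\right),
\]
and every summand is positive. If $M$ is not an equatorial disk, then also $\ind(M)\geq r+1$.
\end{thmC}

\begin{thmD}
The first inequality is an equality for the disk, whose index is one. It is also an equality for the critical catenoid, whose index is four \cite{Dev,SmiZho,Tra1}. Indeed, its two boundary circles have radius $1/t_0$, where $t_0\tanh t_0=1$. Since $1/t_0>1/\sqrt2$, they satisfy $0<|K_j|<L_j<2\pi<L_j+|K_j|$, so each of them contributes $2$.
\end{thmD}

These estimates have a bearing on a well-known conjecture. In analogy with Urbano's theorem \cite{Urb}, the critical catenoid is expected to be the only free boundary minimal surface of index four in $B^3$; see \cite{Tra1}, \cite[Open Question 6]{Li} and \cite{KoSha}. The work of Devyver \cite{Dev} and Tran \cite{Tra1} settles the case of annuli and shows that an embedded example of index four is star-shaped, hence of genus zero. By \eqref{eq:acs}, it then has at most thirteen boundary components. We reduce the conjecture to one topological type.

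\begin{thmE}
Let $M$ be a compact, properly embedded free boundary minimal surface in $B^3$ of index four. Then either $M$ is the critical catenoid, or it has genus zero and exactly three boundary components. The second alternative cannot occur if $M$ is invariant under the antipodal map.
\end{thmE}

\begin{thmF}
Theorem E falls short of the full conjecture: we have not been able to exclude the second alternative. Karpukhin and Schulz \cite{KarSch} and Tran \cite{Tra2} have shown that the surfaces of that topological type with prismatic symmetry have index six, but it is not known that there are no others.
\end{thmF}

As in \cite{ACS}, we build test functions from harmonic one-forms, use a Bochner identity to reduce the index form to a boundary integral, and count dimensions. There are two differences. First, we replace the coordinates of $N\wedge\omega^\sharp$ by a single complex function, a $\bar\partial$-primitive of the contraction of $\omega$ with the second fundamental form. No averaging is then needed, and the factor $1/3$ disappears. Second, we do not require $\omega$ to be normal or tangential at $\partial M$. We ask instead that the boundary values lie in the negative space of a first-order operator on $\partial M$, and this is how length enters the count.

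Several of the ingredients have a history. Our Bochner identity is a form of the complexified second variation formula of Micallef and Moore \cite{MicMoo}, combined with the comparison between area and energy of Ejiri and Micallef \cite{EjiMic} (see \cite{Lim} for the free boundary case). Holomorphic variations and the Riemann--Roch theorem were applied to free boundary problems by Fraser \cite{Fra1,Fra2}, with local boundary conditions. The comparison of a pair of conjugate functions with a one-dimensional spectrum on the boundary goes back to Hersch, Payne and Schiffer \cite{HPS}.

Section \ref{sec:index} fixes the notation for the index form. Section \ref{sec:rr} contains the Riemann--Roch theorem that we need and the study of the boundary operator. The test functions are constructed in Section \ref{sec:test}, and the results above are proved in Section \ref{sec:proofs}. Curved ambient spaces are treated in Section \ref{sec:general}.

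\section{The index of free boundary minimal surfaces}\label{sec:index}

Throughout, $M$ is a compact, connected, oriented free boundary minimal surface immersed in $\Omega$, of genus $g$, with boundary components $\gamma_1,\ldots,\gamma_r$. We denote by $N$ its unit normal and by $A(V,W)=\langle D_VW,N\rangle$ its second fundamental form. Along $\partial M$, let $\nu$ be the outward conormal, which is also the outward normal of $\partial\Omega$. Let $T$ be the unit tangent such that $(\nu,T)$ is positively oriented. A prime denotes the derivative in the direction of $T$.

We write $II(V,W)=\langle D_V\nu,W\rangle$ for the second fundamental form of $\partial\Omega$, and use the same symbol for the associated endomorphism. Strict convexity means $II>0$. Set
\[
\kappa=A(\nu,\nu)=-A(T,T).
\]
By the free boundary condition, $(N,T)$ is an orthonormal frame of $T\partial\Omega$ along $\partial M$. If $\nabla$ is the covariant derivative of $\partial\Omega$ in the direction of $T$, then
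\begin{equation}\label{eq:frame}
\nabla N=\kappa T,\qquad \nabla T=-\kappa N,\qquad A(\nu,T)=II(T,N).
\end{equation}
Moreover, the geodesic curvature of $\partial M$ in $M$ equals $II(T,T)$.

We extend the index form to complex functions as the Hermitian form
\[
Q(u,u)=\int_M\left(|du|^2-|A|^2|u|^2\right)d\mu-\int_{\partial M}II(N,N)|u|^2\,d\sigma,\qquad u\in H^1(M,\C).
\]
The index of $M$ is the number of negative eigenvalues of the associated Robin problem. It is therefore the maximal complex dimension of a subspace on which $Q$ is negative definite. The kernel of $Q$ consists of the solutions of $\Delta u+|A|^2u=0$ with $\partial_\nu u=II(N,N)u$ on $\partial M$.

\begin{lemm}\label{lem:linalg}
Let $U$ and $J$ be finite-dimensional subspaces of $H^1(M,\C)$ that are orthogonal for $Q$. Suppose that $Q$ is negative definite on $U$, that $Q$ vanishes on $J$, and that $J$ contains no non-zero element of the kernel of $Q$. Then $\ind(M)\geq\dim U+\dim J$.
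\end{lemm}

\begin{proof}
Otherwise some non-zero $u\in U\oplus J$ is $L^2$-orthogonal to all eigenfunctions with negative eigenvalue. Then $Q(u,u)\geq0$, with equality only if $u$ is in the kernel. But $Q\leq0$ on $U\oplus J$, with equality only on $J$. This is a contradiction.
\end{proof}

\section{The Riemann--Roch theorem and the boundary operator}\label{sec:rr}

Let $E$ be a complex vector bundle of rank $k$ over $M$, and let $e=(e_1,\ldots,e_k)$ be a frame of $E$ along $\partial M$. The relative Chern number $c(E,e)$ is the algebraic number of zeros of a generic section of $\det E$ that extends $e_1\wedge\cdots\wedge e_k$. On a boundary component of length $L$, with arclength $s$ in the direction of $T$, we expand the coefficients of a section in the frame $e$ in terms of the functions $\exp(2\pi i n s/L)$. Let $\cS(e)$ be the space of sections over $\partial M$ in which only modes with $n\leq0$ occur.

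We shall use the index theorem for the Cauchy--Riemann operator with spectral boundary conditions (see \cite{APS,BooWoj}).

\begin{thm}\label{thm:rr}
Let $\bar\partial_E$ be a Cauchy--Riemann operator on $E$, smooth up to the boundary. As a map from the $H^1$ sections with boundary values in $\cS(e)$ to the $L^2$ forms of type $(0,1)$ with values in $E$, it is Fredholm, of complex index
\[
c(E,e)+k(1-g).
\]
Solutions with smooth right-hand side are smooth up to the boundary.
\end{thm}

The index does not change under deformations of the data, so one may assume that they are of product type near $\partial M$. The boundary condition then says that a section extends holomorphically to disks attached along the boundary curves, and the formula is the Riemann--Roch theorem on the resulting closed surface.

The frame will be chosen according to the operator
\[
\cD=-i\nabla-II,
\]
which acts on sections of $T\partial\Omega\otimes\C$ along $\partial M$ and is self-adjoint for the Hermitian $L^2$ product $(\cdot,\cdot)$. We set $B(Z,W)=(\cD Z,W)$. By \eqref{eq:frame}, in the frame $(N,T)$ we have
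\[
\cD=-i\frac{d}{ds}-V,\qquad V=II+i\kappa\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The matrix $V$ is Hermitian and has trace $H^{\partial\Omega}$.

Fix a boundary component $\gamma$ of length $L$. The monodromy of the equation $\cD Z=0$ is unitary, with determinant $\exp(i\int_\gamma H^{\partial\Omega})$. We can thus write its eigenvalues as $e^{i\Theta_1},e^{i\Theta_2}$, with
\begin{equation}\label{eq:sum}
\Theta_1+\Theta_2=\int_\gamma H^{\partial\Omega}\,d\sigma .
\end{equation}
The only ambiguities are the order and the substitution $(\Theta_1,\Theta_2)\mapsto(\Theta_1+2\pi n,\Theta_2-2\pi n)$. Hence the integer
\[
m(\gamma)=\left\lceil\frac{\Theta_1}{2\pi}\right\rceil+\left\lceil\frac{\Theta_2}{2\pi}\right\rceil-1
\]
is well defined. From \eqref{eq:sum} we get at once
\begin{equation}\label{eq:mlong}
m(\gamma)\geq\frac1{2\pi}\int_\gamma H^{\partial\Omega}\,d\sigma-1 .
\end{equation}

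\begin{lemm}\label{lem:frame}
There is a frame $e$ of $T\partial\Omega\otimes\C$ along $\partial M$ such that $\cS(e)$ is the closed span $\cS$ of the eigensections of $\cD$ with negative eigenvalue. The determinant of $e$ with respect to $(N,T)$ has winding number $m(\gamma_j)-1$ along $\gamma_j$.
\end{lemm}

\begin{proof}
On a component $\gamma$, let $F_1,F_2$ be orthonormal solutions of $\cD F=0$ with $F_a(s+L)=e^{i\Theta_a}F_a(s)$. The sections $f_a=e^{-i\Theta_as/L}F_a$ form a periodic unitary frame. Its determinant is a constant multiple of
\[
\exp\left(i\int_0^sH^{\partial\Omega}-i(\Theta_1+\Theta_2)\frac sL\right),
\]
which has winding number zero by \eqref{eq:sum}. The sections $e^{2\pi ins/L}f_a$ form a complete system of eigensections of $\cD$, with eigenvalues $(2\pi n-\Theta_a)/L$. These are negative exactly when $n\leq n_a:=\lceil\Theta_a/2\pi\rceil-1$. So we take $e_a=e^{2\pi in_as/L}f_a$, and note that $n_1+n_2=m(\gamma)-1$.
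\end{proof}

Inequality \eqref{eq:mlong} gives no information on short curves. For these we use convexity.

\begin{lemm}\label{lem:positive}
If $\Omega\subset\R^3$ is strictly convex, then $m(\gamma)\geq1$ for every boundary component $\gamma$.
\end{lemm}

\begin{proof}
For $a\in\R^3$, let $a^\top=a-\langle a,\nu\rangle\nu$. Then $\nabla a^\top=-\langle a,\nu\rangle II(T)$. Summing over an orthonormal basis of $\R^3$, we find
\[
\sum_a\langle II^{-1}\nabla a^\top,\nabla a^\top\rangle=II(T,T)<H^{\partial\Omega}=\sum_aII(a^\top,a^\top).
\]
The operator $-i\,II^{-1}\nabla$ is self-adjoint for the product $(II\,\cdot,\cdot)$ on $\gamma$ and has discrete spectrum. By the inequality above, it decreases the norm of some $a^\top$. It therefore has an eigenvalue in $(-1,1)$. Complex conjugation reverses the sign of the eigenvalues, so there is one, say $t_0$, in $[0,1)$.

Consider the operators $\cD_t=-i\nabla-t\,II$, and let $F_t(s)$ be the fundamental matrix of $\cD_tZ=0$ with $F_t(0)=I$. The unitary matrix $F_t(L)$ depends analytically on $t$, and
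\[
-iF_t(L)^{-1}\partial_tF_t(L)=\int_0^LF_t(s)^*\,II\,F_t(s)\,ds>0 .
\]
Its eigenvalues can thus be written as $e^{i\Theta_a(t)}$, with $\Theta_1,\Theta_2$ continuous and strictly increasing, and $\Theta_1(t)+\Theta_2(t)=t\int_\gamma H^{\partial\Omega}$. Since $\cD_{t_0}$ has a kernel, we may assume that $\Theta_1(t_0)\in2\pi\mathbb Z$. Set $n=\lceil\Theta_1(0)/2\pi\rceil$. Then
\[
\Theta_1(1)>\Theta_1(t_0)\geq2\pi n,\qquad \Theta_2(1)>\Theta_2(0)=-\Theta_1(0)\geq-2\pi n .
\]
It follows that $m(\gamma)\geq(n+1)+(1-n)-1=1$.
\end{proof}

\section{Test functions from holomorphic one-forms}\label{sec:test}

Let $z$ be a local conformal coordinate on $M$. Write the metric as $\lambda^2|dz|^2$ and the area element as $d\mu=\lambda^2dS$. The Hopf differential $\Phi\,dz^2$, with $\Phi=A(\partial_z,\partial_z)$, is holomorphic, and
\[
|A|^2=8\lambda^{-4}|\Phi|^2,\qquad -4\lambda^{-2}(\log\lambda)_{z\bar z}=-\tfrac12|A|^2 ,
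\]
the second identity being the Gauss equation.

We say that a complex function $u$ and a form $\omega=h\,dz$ of type $(1,0)$, both smooth up to the boundary, are an \emph{admissible pair} if
\begin{equation}\label{eq:pair}
h_{\bar z}=0,\qquad u_{\bar z}+\lambda^{-2}\,\overline\Phi\,h=0 .
\end{equation}
These equations do not depend on the coordinate. The first one says that $\omega$ is closed and co-closed. The \emph{boundary value} of the pair is the section
\[
Z=uN+\omega(T)\,T
\]
of $T\partial\Omega\otimes\C$ along $\partial M$. If $Z=0$, then $\omega$ is holomorphic and vanishes on $\partial M$, so $\omega=0$. In turn $u$ is holomorphic and vanishes on $\partial M$. Thus an admissible pair is determined by its boundary value.

\begin{prop}\label{prop:bochner}
Let $\Omega$ be any domain of $\R^3$, and let $(u,\omega)$ be an admissible pair with boundary value $Z$. Set
\[
a=h_z-2(\log\lambda)_zh,\qquad b=2\Phi u,\qquad q=a-b .
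\]
Then $q\,dz^2$ is a holomorphic quadratic differential, and
\begin{equation}\label{eq:bochner}
Q(u,u)=B(Z,Z)-2\int_M\lambda^{-4}|q|^2\,d\mu .
\end{equation}
In particular, $Q(u,u)\leq B(Z,Z)$.
\end{prop}

\begin{proof}
Note that $a\,dz^2$ is the covariant derivative of $\omega$, so $q\,dz^2$ is globally defined. By the Gauss equation and \eqref{eq:pair},
\[
a_{\bar z}=-2(\log\lambda)_{z\bar z}h=-2\lambda^{-2}|\Phi|^2h=2\Phi u_{\bar z}=b_{\bar z},
\]
so $q$ is holomorphic. Since $\partial_{\bar z}(\lambda^{-2}\bar h)=\lambda^{-2}\bar a$, we obtain
\begin{equation}\label{eq:two}
\partial_{\bar z}(\lambda^{-2}\bar hq)=\lambda^{-2}\bar aq,\qquad
\partial_{\bar z}(\lambda^{-2}\bar hb)=\lambda^{-2}\bar ab-2|u_{\bar z}|^2 .
\end{equation}
Let $G=\lambda^{-2}\bar h(q-b)$. We have $\lambda^2|A|^2|u|^2=2\lambda^{-2}|b|^2$, and $\re(\bar aq-\bar ab)=|q|^2-|b|^2$ because $a=q+b$. Subtracting the identities in \eqref{eq:two} therefore gives
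\begin{equation}\label{eq:pointwise}
4|u_{\bar z}|^2-\lambda^2|A|^2|u|^2=-2\lambda^{-2}|q|^2+2\re G_{\bar z}.
\end{equation}
The form $G\,dz$ is globally defined. By Stokes' theorem,
\[
\int_M|du|^2d\mu=\int_M4|u_{\bar z}|^2dS+\int_{\partial M}\im(\bar uu')\,d\sigma,\qquad
\int_M2G_{\bar z}\,dS=\int_{\partial M}G\,dz(\nu)\,d\sigma .
\]

To evaluate the last integrand at a boundary point, choose $z$ with $dz(\nu)=1$ there. Then $\lambda=1$ and $\partial_z=\frac12(\nu-iT)$ at that point. Set $p=\omega(\nu)$ and $w=\omega(T)=ip$ along $\partial M$. At the chosen point $h=p$, and \eqref{eq:frame} gives
\[
b=\big(\kappa-i\,II(T,N)\big)u .
\]
Since the geodesic curvature of $\partial M$ in $M$ is $II(T,T)$, we also have
\[
p'=ia+i\,II(T,T)\,p .
\]
Hence
\begin{align*}
\re G=\re\big(\bar p(a-2b)\big)
&=\im(\bar pp')-II(T,T)|p|^2-2\re\big(\bar p(\kappa-i\,II(T,N))u\big)\\
&=\im(\bar ww')+2\kappa\im(\bar wu)-II(T,T)|w|^2-2\,II(T,N)\re(\bar wu).
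\end{align*}
On the other hand, $\nabla Z=(u'-\kappa w)N+(w'+\kappa u)T$, so
\[
(-i\nabla Z,Z)=\int_{\partial M}\big(\im(\bar uu')+\im(\bar ww')+2\kappa\im(\bar wu)\big)\,d\sigma .
\]
Integrating \eqref{eq:pointwise} and including the boundary term $-II(N,N)|u|^2$ of $Q$, we obtain \eqref{eq:bochner}.
\end{proof}

\begin{prop}\label{prop:count}
The admissible pairs with boundary value in $\cS$ form a space of complex dimension at least $\sum_jm(\gamma_j)$. If $W$ is a smooth section that does not belong to $\cS$, then those with boundary value in $\cS+\C W$ form a space of dimension at least $1+\sum_jm(\gamma_j)$.
\end{prop}

\begin{proof}
The system \eqref{eq:pair} defines a Cauchy--Riemann operator on $E=\C\oplus\Lambda^{1,0}M$. The map $(u,\omega)\mapsto Z$ identifies $E$, along $\partial M$, with $T\partial\Omega\otimes\C$. The frame $(N,T)$ corresponds to the constant function $1$ and the $(1,0)$-form that takes the value $1$ on $T$. By the Poincar\'e--Hopf theorem, its relative Chern number is $-\chi(M)=2g-2+r$. For the frame $e$ of Lemma \ref{lem:frame} we get
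\[
c(E,e)+2(1-g)=r+\sum_j\big(m(\gamma_j)-1\big)=\sum_jm(\gamma_j).
\]
The first assertion now follows from Theorem \ref{thm:rr}, because the index bounds the dimension of the kernel from below. For the second, add to the domain a smooth extension of $W$. This raises the index by one, and the solutions are still smooth.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the general estimate.

\begin{thm}\label{thm:main}
Let $\Omega$ be any domain of $\R^3$. Let $M$ be a compact, connected, orientable, immersed free boundary minimal surface in $\Omega$, with boundary components $\gamma_1,\ldots,\gamma_r$. Then
\[
\ind(M)\geq\sum_{j=1}^rm(\gamma_j).
\]
\end{thm}

\begin{proof}
Let $(u,\omega)$ be a non-zero admissible pair with boundary value $Z\in\cS$. Then $Z\neq0$, so $Q(u,u)\leq B(Z,Z)<0$ by Proposition \ref{prop:bochner}. Thus $(u,\omega)\mapsto u$ is injective on the space of such pairs, and $Q$ is negative definite on its image. We conclude by Proposition \ref{prop:count}.
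\end{proof}

\begin{proof}[Proof of Theorem A]
Set $I_j=\int_{\gamma_j}H^{\partial\Omega}\,d\sigma$. If $I_j\leq4\pi$, then Lemma \ref{lem:positive} gives $m(\gamma_j)\geq1\geq I_j/4\pi$. If $I_j>4\pi$, then \eqref{eq:mlong} gives $m(\gamma_j)\geq I_j/2\pi-1>I_j/4\pi$. Now sum over $j$ and apply Theorem \ref{thm:main}.
\end{proof}

For the rest of this section $\Omega=B^3$. We denote by $X$ the position vector, and set $X_a=\langle X,a\rangle$, $T_a=\langle T,a\rangle$ and $N_a=\langle N,a\rangle$ for $a\in\R^3$. Along $\partial M$ we have $\nu=X$, $II$ is the identity, and
\begin{equation}\label{eq:ball}
X'=T,\qquad T'=-X-\kappa N,\qquad N'=\kappa T .
\end{equation}
The functions $N_a$ and $\zeta=\langle X,N\rangle$ solve the Jacobi equation $\Delta u+|A|^2u=0$. On $\partial M$ we have $\zeta=0$ and $\partial_\nu\zeta=-\kappa$. Therefore
\begin{equation}\label{eq:zeta}
Q(u,\zeta)=-\int_{\partial M}\kappa u\,d\sigma\qquad\text{for all }u .
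\end{equation}
If $\kappa$ vanishes identically on a boundary component, then so does the Hopf differential. In that case $M$ is flat, and hence an equatorial disk.

\begin{proof}[Proof of Theorem C]
In the ball, the matrix $V$ has constant eigenvectors and eigenvalues $1\pm\kappa$. So on $\gamma_j$ we can take $\Theta_{1,2}=L_j\pm K_j$, where $K_j=\int_{\gamma_j}\kappa\,d\sigma$. The first two assertions then follow from Theorem \ref{thm:main} and Lemma \ref{lem:positive}.

Suppose now that $M$ is not a disk. If $m(\gamma_j)\geq2$ for some $j$, we already have $\ind(M)\geq r+1$. So assume that $m(\gamma_j)=1$ for all $j$. Then $L_j\leq2\pi$, by \eqref{eq:mlong}.

Write $P=-i\nabla$, so that $\cD=P-1$. The eigenvalues of $P$ on $\gamma_j$ are $(2\pi n\pm K_j)/L_j$, and exactly $2m(\gamma_j)=2$ of them lie in $(-1,1)$. Hence the quadratic form
\[
\mathcal I(Y,Y)=\int_{\partial M}\left(|\nabla Y|^2-|Y|^2\right)d\sigma=\big((P^2-1)Y,Y\big)
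\]
has index $2r$ on real sections. Let $\xi=\kappa N$, which is a non-zero real section. \\

\noindent\textit{Claim 1:} There is a space $\mathcal U$ of real sections, of dimension $2r$, which is $L^2$-orthogonal to $\xi$ and on which $\mathcal I$ is negative definite. \\

It is enough to find a two-dimensional space on each $\gamma_j$. Let $a\neq0$ be orthogonal to the vector $\int_{\gamma_j}X\,d\sigma$. By \eqref{eq:ball},
\[
\int_{\gamma_j}\langle a^\top,\xi\rangle=\int_{\gamma_j}\kappa N_a=-\int_{\gamma_j}(X_a+T_a')=0 .
\]
Since $X_a$ has zero mean and $L_j\leq2\pi$, Wirtinger's inequality gives $\int_{\gamma_j}X_a^2\leq\int_{\gamma_j}T_a^2$. Hence
\[
\int_{\gamma_j}\left(|\nabla a^\top|^2-|a^\top|^2\right)=\int_{\gamma_j}\left(X_a^2-T_a^2-N_a^2\right)\leq-\int_{\gamma_j}N_a^2 .
\]
Suppose that $N_a$ vanished identically on $\gamma_j$. On an arc where $\kappa\neq0$ we would also have $T_a=0$, by \eqref{eq:ball}. Then $X$ would be parallel to $a$ along that arc, which is absurd. So the right-hand side is negative, and the claim follows. \\

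\noindent\textit{Claim 2:} There is a smooth section $W\notin\cS$ such that $B$ is negative definite on $\{Z\in\cS+\C W:\ (Z,\xi)=0\}$. \\

Suppose first that $\xi$ is not orthogonal to $\ker\cD$. Take $W\in\ker\cD$ with $(W,\xi)\neq0$. For $Z=Z_0+cW$ with $Z_0\in\cS$, we have $B(Z,Z)=B(Z_0,Z_0)$. This is negative unless $Z_0=0$, and in that case $(Z,\xi)=0$ forces $c=0$.

Suppose next that $\xi$ is orthogonal to $\ker(P-1)$. Being real, it is also orthogonal to $\ker(P+1)$. So there is a real section $Y$ with $(P^2-1)Y=\xi$. By Claim 1, $Y$ is orthogonal for $\mathcal I$ to $\mathcal U$, which is a negative subspace of maximal dimension. Moreover $Y$ is not in the kernel of $\mathcal I$. Hence $\mathcal I(Y,Y)>0$.

Set $W=(P+1)Y$, so that $\cD W=\xi$. The number $B(W,W)=(\xi,Y)+(\xi,PY)$ is real, and $(\xi,PY)$ is purely imaginary. Thus
\[
B(W,W)=(\xi,Y)=\mathcal I(Y,Y)>0,
\]
and in particular $W\notin\cS$. If $Z=Z_0+cW$ is orthogonal to $\xi$, then $B(Z,W)=0$. Therefore
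\[
B(Z,Z)=B(Z_0,Z_0)-|c|^2B(W,W),
\]
which is negative unless $Z=0$. This proves the claim. \\

By Proposition \ref{prop:count}, the admissible pairs whose boundary value lies in $\cS+\C W$ and is orthogonal to $\xi$ form a space of dimension at least $r$. By Claim 2 and Proposition \ref{prop:bochner}, the corresponding functions $u$ form a space $U$ of the same dimension, on which $Q$ is negative definite. The condition $(Z,\xi)=0$ reads $\int_{\partial M}\kappa u\,d\sigma=0$. So, by \eqref{eq:zeta}, $U$ is orthogonal to $\zeta$ for $Q$. The same formula shows that $Q(\zeta,\zeta)=0$ and that $\zeta$ is not in the kernel of $Q$. Lemma \ref{lem:linalg}, applied with $J=\C\zeta$, gives $\ind(M)\geq r+1$.
\end{proof}

\begin{proof}[Proof of Corollary B]
We have $2|M|=|\partial M|$ and $H^{\partial\Omega}=2$, so the inequality is Theorem A. Equatorial disks have area $\pi$ and index one.

Conversely, suppose that equality holds. The proof of Theorem A shows that $\ind(M)=\sum_jm(\gamma_j)$ and that $m(\gamma_j)=1$ for all $j$. Thus $\ind(M)=r$, and $M$ is an equatorial disk by Theorem C.
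\end{proof}

The first step in the next proof, namely that $M$ is star-shaped, is due to Devyver \cite{Dev} and Tran \cite{Tra1}. We include the short argument for completeness.

\begin{proof}[Proof of Theorem E]
The surface $M$ is not flat, so $N_a\not\equiv0$ for $a\neq0$. By a computation of Fraser and Schoen \cite{FraSch} (see also \cite{Tra1}),
\[
Q(N_a,N_a)=-2\int_MN_a^2\,d\mu .
\]
Hence the functions $N_a$ span a three-dimensional space $U$ on which $Q$ is negative definite. Since they solve the Jacobi equation, $U$ is orthogonal for $Q$ to every function that vanishes on $\partial M$.

Suppose that $\zeta$ changes sign. Its positive and negative parts vanish on $\partial M$ and span a two-dimensional space $J$ on which $Q$ vanishes. An element of $J$ in the kernel of $Q$ would solve the Jacobi equation with zero Cauchy data on $\partial M$, and would therefore be zero. Lemma \ref{lem:linalg} then gives $\ind(M)\geq5$, a contradiction. So we can choose $N$ with $\zeta\geq0$. By the maximum principle and the Hopf lemma, $\zeta>0$ in the interior of $M$ and $\kappa>0$ on $\partial M$.

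In particular $0\notin M$. The surface separates the ball, and every ray from the origin crosses its interior transversally, always towards the side to which $N$ points. Each ray thus meets the interior of $M$ at most once. The radial projection then embeds the interior of $M$ in $S^2$, so $M$ has genus zero.

By Theorem C, $r\leq3$. The case $r=1$ is impossible, because free boundary minimal disks in $B^3$ are flat \cite{Nit}. If $r=2$, then $M$ is an annulus of index four, and hence the critical catenoid by \cite[Theorem 1.2]{Tra1}. The remaining case is $r=3$.

Finally, suppose that $r=3$ and $M=-M$. The antipodal map then preserves some boundary curve $\gamma$. By Brouwer's theorem it cannot preserve either of the two disks that $\gamma$ bounds in $S^2$, so it exchanges them. Both disks have area $2\pi$, and the Gauss--Bonnet theorem gives $\int_\gamma\kappa\,d\sigma=0$. This contradicts $\kappa>0$.
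\end{proof}

\section{Curved ambient spaces}\label{sec:general}

Let now $\Omega$ be an oriented Riemannian three-manifold with boundary. The index form acquires the term $-\int_MRic^\Omega(N,N)|u|^2d\mu$. The operator $\cD$, the integers $m(\gamma_j)$ and the admissible pairs are defined as before. Inequality \eqref{eq:mlong}, Lemma \ref{lem:frame} and Proposition \ref{prop:count} hold with the same proofs.

\begin{thm}\label{thm:general}
Let $\Omega$ be an oriented Riemannian three-manifold with boundary and non-negative sectional curvature. Let $M$ be a compact, connected, orientable, immersed free boundary minimal surface in $\Omega$, with boundary components $\gamma_1,\ldots,\gamma_r$. Then
\[
\ind(M)\geq\sum_{j=1}^rm(\gamma_j)\geq\frac1{2\pi}\int_{\partial M}H^{\partial\Omega}\,d\sigma-r .
\]
\end{thm}

\begin{proof}
It suffices to show that $Q(u,u)\leq B(Z,Z)$ for every admissible pair. Let $K^\Omega$ be the ambient sectional curvature of the tangent planes of $M$, and let $\rho$ be the norm of the restriction of $Ric^\Omega(N,\cdot)$ to $TM$. The Gauss and Codazzi equations give
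\[
q_{\bar z}=\tfrac12K^\Omega\lambda^2h-2\Phi_{\bar z}u,\qquad |\Phi_{\bar z}|=\tfrac14\lambda^3\rho .
\]
The right-hand sides in \eqref{eq:two} thus gain the terms $\lambda^{-2}\bar hq_{\bar z}$ and $2\lambda^{-2}\bar h\Phi_{\bar z}u$, respectively. As a result, the right-hand side of \eqref{eq:pointwise} gains
\[
-K^\Omega|h|^2+8\lambda^{-2}\re(\bar h\Phi_{\bar z}u).
\]
The boundary terms are unchanged. Setting $\eta=|h|/\lambda$, we obtain
\[
Q(u,u)\leq B(Z,Z)-\int_M\left(Ric^\Omega(N,N)|u|^2-2\rho\,\eta|u|+K^\Omega\eta^2\right)d\mu .
\]

Let $\mathcal E=\frac12R^\Omega\langle\cdot,\cdot\rangle-Ric^\Omega$, where $R^\Omega$ is the scalar curvature. The value of $\mathcal E$ on a unit vector is the sectional curvature of the orthogonal plane, so $\mathcal E\geq0$. We have $\mathcal E(N,N)=K^\Omega$, and the trace of $\mathcal E$ on $TM$ is $Ric^\Omega(N,N)$. Also $\rho=|\mathcal E(N,v)|$ for some unit vector $v$ tangent to $M$. By the Cauchy--Schwarz inequality,
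\[
\rho^2\leq\mathcal E(N,N)\,\mathcal E(v,v)\leq K^\Omega Ric^\Omega(N,N).
\]
The last integrand is therefore non-negative, and we conclude as in Theorem \ref{thm:main}.
\end{proof}

\end{document}
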